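\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Zh}{\widehat{\Zz}^{\times}}
\newcommand{\units}[1]{(\Zz/{#1}\Zz)^{\times}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\mcE}{\mathscr{E}}
\newcommand{\mcF}{\mathscr{F}}
\newcommand{\mcH}{\mathscr{H}}
\newcommand{\mcN}{\mathscr{N}}
\newcommand{\mcR}{\mathscr{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Reel}{Re}

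\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Linear independence of Dirichlet $L$-values for almost all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M20, 11J72, 11R18}
\keywords{Dirichlet $L$-functions, linear independence, Baker's question,
  characters of given order, random Euler products}

\begin{abstract}
  Baker asked in 1975 whether the values $L(1,\chi)$, for the
  non-principal characters~$\chi$ modulo~$q$, are linearly independent
  over~$\Qq$. This was known for a set of moduli of density zero. Using
  the recent zero-free half-plane for Hecke $L$-functions, we prove it for
  a set of moduli of density one. For the critical values $L(k,\chi)$ with
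  $k\geq 2$, we prove linear independence for every modulus.
\end{abstract}

\maketitle

\section{Introduction}

The arithmetic study of the series $\sum f(n)/n$, for a periodic
function~$f$, goes back to a problem of Chowla, which Baker, Birch and
Wirsing~\cite{BBW} solved by means of linear forms in logarithms. From
their solution they deduced a strong form of Dirichlet's non-vanishing
theorem: if $(q,\varphi(q))=1$, then the numbers
$$
L(1,\chi)=\sum_{(n,q)=1}\frac{\chi(n)}{n},
$$
where $\chi$ runs over the non-principal characters modulo~$q$, are
linearly independent over~$\Qq$. Baker~\cite[p.\,48]{baker} then asked
whether this remains true when $(q,\varphi(q))>1$.

This question concerns almost all integers, since Erd\H{o}s~\cite{erdos}
showed that the number of $q\leq x$ with $(q,\varphi(q))=1$ is asymptotic
to $e^{-\gamma}x/\log\log\log x$. As far as we know, it has not been
answered for any set of moduli of positive density (see~\cite{GK} for a
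recent account).

We call $q$ \emph{exceptional} if the numbers above are linearly dependent
over~$\Qq$. Our main result is that the answer to Baker's question is
positive for almost all~$q$.

\begin{theorem}[Baker's question for almost all moduli]\label{th-1}
  There is an absolute constant $c>0$ such that, for $x\geq 3$, we have
  $$
  |\{q\leq x\,\mid\, q\text{ is exceptional}\}|\ll
  \frac{x}{(\log\log x)^{c}}.
  $$
\end{theorem}

At the other critical integers, the same coprimality condition appears in
the literature, and we remove it entirely.

\begin{theorem}[Higher critical values]\label{th-2}
  Let $k\geq 2$ and $q\geq 3$ be arbitrary integers. The numbers
  $L(k,\chi)$, where $\chi$ runs over the characters modulo~$q$ with
  $\chi(-1)=(-1)^k$, are linearly independent over~$\Qq$.
\end{theorem}

Let us explain where the difficulty lies. By Baker's theorem on
logarithms, only odd characters matter in Theorem~\ref{th-1}, and for
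these $L(1,\chi)/(i\pi)$ belongs to a cyclotomic field. If
$(q,\varphi(q))=1$, the Galois group can move $e^{2i\pi/q}$ freely while
fixing the values of the characters, and this separates the terms of a
linear relation. In general, conjugation also replaces each character by
one of its powers, and one has to show that the matrix
\begin{equation}\label{eq-intro}
  \Bigl(\overline{\chi^t(t)}\,L(1,\chi^t)\Bigr)_{t\in\Zh,\ \chi\text{ odd}}
\end{equation}
has independent columns.

This is true if the $L$-values are replaced by~$1$, because $t\mapsto t^t$
is a bijection of~$\Zh$. For $k\geq 2$, the first term of the Dirichlet
series dominates the others, and Theorem~\ref{th-2} follows. For $k=1$ it
does not. We then view the degeneracy of~(\ref{eq-intro}) as an algebraic
condition on the $L$-values along the powers of a character, and we bound
its codimension from below by an integer~$s$ depending on the order of
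that character. When the largest prime factor~$P$ of the conductor varies,
such a condition holds with frequency at most about $(\log P)^{-0.88s}$,
whereas a typical modulus has at most $(\log P)^{0.85s}$ characters of the
relevant order. Characters of very large order, and those of small
conductor, need separate arguments.

\begin{remark}
  (1) Theorem~\ref{th-1} falls short of a complete answer: we do not know
  whether exceptional moduli exist. However, if $q_0$ is exceptional, then
  so is $q_0n$ whenever all prime factors of~$n$ are
  $\equiv 1\mods{q_0}$, because the values in a relation are all
  multiplied by the same rational number. There are
  $\gg x(\log x)^{-1+1/\varphi(q_0)}$ such moduli up to~$x$. Hence a bound
  $O(x/\log x)$ in Theorem~\ref{th-1} would already imply that there are
  none.

  (2) The proof of Theorem~\ref{th-1} uses a zero-free half-plane common
  to the Hecke $L$-functions of all cyclotomic fields
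  (Theorem~\ref{th-qrh}). This weak form of the Generalized Riemann
  Hypothesis was obtained in 2026, and we quote it from preprints. It
  enters only through the estimate~(\ref{eq-pnt}), and it is not needed
  for Theorem~\ref{th-2}.
\end{remark}

The paper is organized as follows. After a discussion of related works, we
treat three ingredients in turn: the Galois conjugates of a relation
(which give Theorem~\ref{th-2}), the distribution of characters of given
order, and a bound for the number of vectors of $L$-values near an
algebraic set. The proof of Theorem~\ref{th-1} then divides into two
cases, according to the size of the conductors in the relation.

\subsection*{Notation}

The letters $p$, $r$, $\ell$, $P$ denote primes. We write $\omega(n)$ and
$\Omega(n)$ for the number of prime factors of~$n$, without and with
multiplicity, and we use the following notation:
\begin{itemize}
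\item $h(n)$ is the largest divisor of~$n$ all of whose prime factors
  divide~$\varphi(n)$, so that $n/h(n)$ is squarefree and coprime to
  $h(n)\varphi(n)$;
\item $\nu(m)$ is the number of prime powers $p^j>2$ with $p^j\,\|\,m$;
\item $q_T$ is the largest divisor of~$q$ with no prime factor
  $>\exp(T)$.
\end{itemize}

An element $t$ of $\Zh=\prod_p\Zz_p^{\times}$ has components~$t_p$. The
power $a^t$ makes sense for any element~$a$ of a profinite group.
Dirichlet characters are also viewed as characters of~$\Zh$. The height of
a positive rational number $a/b$ in lowest terms is $\max(a,b)$. The group
of complex $d$-th roots of unity is~$\mmu_d$, and $|z|$ is the euclidean
norm of a vector. Implicit constants are absolute.

\section{Related works and open questions}

Nothing in this section is needed for the proofs.

\begin{enumerate}
\item For even non-principal characters, M.\,R.~Murty and
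  V.\,K.~Murty~\cite{MM} proved that the values $L(1,\chi)$ are linearly
  independent over~$\overline{\Qq}$ for every~$q$. Gun and
  Kandhil~\cite{GK} extended the theorem of Baker, Birch and Wirsing to
  several moduli at once, under coprimality conditions of the same kind.

\item When $(q,\varphi(q))=1$, Theorem~\ref{th-2} follows from Okada's
  theorem~\cite{okada} on the derivatives of the cotangent. See also Murty
  and Saradha~\cite{MS} and, for several moduli, Gun, Kandhil and
  Philippon~\cite{GKP}.

\item The comparison of $L(1,\chi)$ with a random Euler product is
  classical; see Granville and Soundararajan~\cite{GS}. The corresponding
  model for several powers of one character is written down by Fouvry,
  Kowalski and Michel~\cite[\S\,2]{FKM}. We make the comparison at small
  scales through characteristic functions, as do Lamzouri, Lester and
  Radziwi\l\l~\cite{LLR}. Here the number of $L$-values grows, and the
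  probabilities to be bounded can be much smaller than the discrepancy. To
  handle this we use Zaitsev's gaussian approximation~\cite{zaitsev} and
  the bound of Basu and Lerario~\cite{BL} for the volume of tubes.

\item Our treatment of power residues uses two ideas from work on Artin's
  primitive root conjecture: prime ideals in Kummer extensions, as in
  Hooley~\cite{hooley}, and a pigeonhole argument for groups with several
  generators, as in Gupta and Murty~\cite{GM}.

\item Our method says nothing on Baker's question for thin sequences of
  moduli, such as the powers of~$2$. It also leaves open the variant where
  each character is replaced by the primitive character that induces it,
  since Section~\ref{sec-small} uses the Euler factors at the primes
  dividing~$q$.
\end{enumerate}

\section{Conjugates of linear relations}

\subsection{General critical values}

We fix $q\geq 3$ in this section.

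\begin{lemma}\label{lm-conj}
  Let $k\geq 1$. Suppose that $\sum_{\chi}c_{\chi}L(k,\chi)=0$, where the
  $c_{\chi}$ are rational and $\chi$ runs over the characters modulo~$q$
  with $\chi(-1)=(-1)^k$. Then
  $$
  \sum_{\chi}c_{\chi}\overline{\chi^t(t)}\,L(k,\chi^t)=0
  \quad\text{ for all } t\in\Zh.
  $$
\end{lemma}

\begin{proof}
  Differentiating the expansion of $\pi\cot(\pi z)$ gives
  $\sum_{n\in\Zz}(z+n)^{-k}=(i\pi)^kR_k(e^{2i\pi z})$ with
  $R_k\in\Qq(X)$, the sum being taken symmetrically if $k=1$. With
  $\zeta=e^{2i\pi/q}$, the parity condition therefore implies
  $$
  \frac{L(k,\chi)}{(i\pi)^k}=\frac{1}{2q^k}\sum_{a\in\units{q}}
  \chi(a)R_k(\zeta^a).
  $$
  The automorphism which raises all roots of unity to the power~$t$ maps
  the last sum to
  $\sum_a\chi^t(a)R_k(\zeta^{at})=
  \overline{\chi^t(t)}\sum_a\chi^t(a)R_k(\zeta^a)$.
\end{proof}

\begin{lemma}\label{lm-bij}
  Let $b\colon \Zh\to\Zh$ be a map such that, for each~$p$, the component
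  $b(t)_p$ depends only on the components $t_r$ with $r<p$. Then
  $t\mapsto (b(t)/t)^t$ is a bijection of~$\Zh$.
\end{lemma}

\begin{proof}
  We solve $(b(t)/t)^t=a$ one prime at a time, in increasing order.
  Suppose that $t_r$ is known for $r<p$. This determines $b_p=b(t)_p$ and
  the invertible class of~$t$ modulo~$p-1$. Choosing $t_p$ amounts to
  writing $b_p/t_p=\eps\exp(y)$, with a root of unity $\eps\in\Zz_p$ and
  $y\in 2p\Zz_p$. The component at~$p$ of $(b(t)/t)^t$ is then
  $$
  \eps^t\exp(t_py)=\eps^t\exp\bigl(b_p\eps^{-1}y\exp(-y)\bigr).
  $$
  The map $\eps\mapsto\eps^t$ is a permutation which does not depend
  on~$t_p$ (it is the identity if $p=2$). The map $y\mapsto y\exp(-y)$ is
  an isometry of the compact space $2p\Zz_p$ into itself, hence a
  bijection. Thus exactly one pair $(\eps,y)$ gives the value~$a_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-2}]
  Given a relation as in Lemma~\ref{lm-conj}, let $f=\sum c_{\chi}\chi$, a
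  function on~$\units{q}$. The lemma states that
  $$
  \sum_{(n,q)=1}\frac{f((n/t)^t)}{n^k}=0\quad\text{ for all } t\in\Zh.
  $$
  By Lemma~\ref{lm-bij} with $b=1$, we can choose~$t$ so that
  $|f((1/t)^t)|=\max|f|$. Isolating the term $n=1$, we get
  $\max|f|\leq(\zeta(2)-1)\max|f|$. Hence $f=0$, and all~$c_{\chi}$
  vanish.
\end{proof}

\subsection{The case of Theorem~\ref{th-1}}

From now on, $L$-values are always formed with characters modulo~$q$, even
when these are induced from a smaller modulus. The first step is the
classical separation argument.

\begin{lemma}\label{lm-split}
  Let $n\mid q$ and $h=h(n)$. Suppose that
  $\sum c_{\chi}L(1,\chi)=0$ is a rational relation between odd characters
  with conductors dividing~$n$. Let $\theta$ be the component modulo~$n/h$
  of some character with $c_{\chi}\not=0$, and let $\Psi$ be the set of
  characters~$\psi$ modulo~$h$ with $\psi(-1)=-\theta(-1)$. Then there are
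  rational numbers~$c_{\psi}$, not all zero, such that
  \begin{equation}\label{eq-rel}
    \sum_{\psi\in\Psi}c_{\psi}\overline{\psi^t(t)}\,L(1,\theta^t\psi^t)=0
    \quad\text{ for all } t\in\Zh.
  \end{equation}
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lm-conj} with $t\equiv 1\mods{h\varphi(n)}$. Then
  $\chi^t=\chi$, and the class of~$t$ modulo~$n/h$ is arbitrary.
  Multiplying by $\theta(t)$ and averaging, we obtain
  $\sum_{\psi}c_{\theta\psi}L(1,\theta\psi)=0$. We apply
  Lemma~\ref{lm-conj} to this new relation and divide by
  $\overline{\theta^t(t)}$.
\end{proof}

We now replace the $L$-values in~(\ref{eq-rel}) by indeterminates. Let
$m$, $h\geq 1$ be integers, let $\Psi$ be the set, assumed non-empty, of
characters modulo~$h$ of a given parity, and let $U\subset\units{m}$. For
$z=(z_{u,\psi})\in\Cc^{U\times\Psi}$, consider the matrix
\begin{equation}\label{eq-matrix}
  \Bigl(\overline{\psi^t(t)}\,z_{t,\psi^t}\Bigr)_{t,\psi},
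\end{equation}
with columns indexed by $\psi\in\Psi$ and rows indexed by those $t\in\Zh$
whose class modulo~$m$ lies in~$U$. Let $V_U$ be the set of~$z$ for which
it has rank $<|\Psi|$. This is a cone, defined by polynomials of
degree~$|\Psi|$.

\begin{proposition}\label{pr-codim}
  \emph{(1)} We have $\codim V_U\geq |U|-|\Psi|+1$.
  \par
  \emph{(2)} If $U=\units{m}$, then $\codim V_U\geq 1+\nu(m)$.
\end{proposition}

\begin{proof}
  For~(1), keep one row for each $u\in U$. Up to non-zero constants, the
  entries of the resulting matrix are distinct coordinates, and the bound
  is the codimension of the generic determinantal variety.

  For~(2), write $\nu=\nu(m)$. We claim that, for any $A\subset U$ with
  $|A|\leq\nu$, there exists~$z$ such that the rows with
  $t\mods{m}\notin A$ have rank~$|\Psi|$. If $A$ is empty, we take all
  $z_{u,\psi}=1$; the entries are then $\psi((1/t)^t)$, and the claim
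  follows from Lemma~\ref{lm-bij}.

  Otherwise, let $p_1^{j_1}$, \dots, $p_{\nu}^{j_{\nu}}$ be the prime
  powers counted by~$\nu(m)$, with $p_1<\cdots<p_{\nu}$. Let $m_i$ be the
  product of the first~$i$ of them, and $n_i$ the number of classes
  modulo~$m_i$ which meet~$A$. Since
  $1=n_0\leq n_1\leq\cdots\leq n_{\nu}\leq\nu$, we have $n_i=n_{i-1}$ for
  some~$i$. Then, for $u\in A$, the class of~$u$ modulo~$p_i^{j_i}$ is
  determined by its class modulo~$m_{i-1}$. So there is a map
  $b\colon\units{m_{i-1}}\to\Zz_{p_i}^{\times}\subset\Zh$ such that
  $b(u)\equiv u\mods{p_i^{j_i}}$ for $u\in A$.

  We take $z_{u,\psi}=\psi(b(u))$, so that the entries
  of~(\ref{eq-matrix}) are $\psi((b(t)/t)^t)$. By Lemma~\ref{lm-bij},
  every $a\in\Zh$ is of the form $(b(t)/t)^t$, and if
  $a\not\equiv 1\mods{p_i^{j_i}}$, then $t\mods{m}\notin A$. Hence, if a
  vector $(c_{\psi})$ is annihilated by the rows outside~$A$, the function
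  $f=\sum c_{\psi}\psi$ vanishes at all $a\not\equiv1\mods{p_i^{j_i}}$. As
  $f$ is even or odd and $p_i^{j_i}>2$, this implies that $f=0$, which
  proves the claim.

  The property in the claim is Zariski-open, so a single~$z$ has it for
  all~$A$. Since $|U|\geq 2^{\nu}\geq\nu+1$, there is a space of
  dimension~$\nu+1$ of functions $w\colon U\to\Cc$ whose non-zero elements
  have at most~$\nu$ zeros (embed $U$ in~$\Cc$ and take the polynomials of
  degree $\leq\nu$). For $w\not=0$ in this space, the point
  $(w(u)z_{u,\psi})$ is not in~$V_U$. We have thus found a linear subspace
  of dimension $\nu+1$ which meets the cone~$V_U$ only at the origin,
  and~(2) follows.
\end{proof}

\section{Characters of given order}

\subsection{A general equidistribution statement}

We use the following result.

\begin{theorem}[Quasi-Riemann Hypothesis]\label{th-qrh}
  There is an absolute constant $\Theta<1$ such that, for every number
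  field~$K$ and every Hecke character~$\eta$ of~$K$ of finite order, the
  function $L(s,\eta)$ has no zero with $\Reel(s)>\Theta$.
\end{theorem}

For Dirichlet $L$-functions this is proved in~\cite{openai}. The extension
to number fields is due to Cureton and Thorner, with $\Theta=31/32$, and
to Liu, with $\Theta<7/8$; see the Main Theorem and the introduction
of~\cite{liu}. We only need cyclotomic fields, and the value of~$\Theta$
is irrelevant.

Fix $0<\delta<\min(1-\Theta,1/10)$. If $\eta$ is primitive of
conductor~$\mathfrak{f}$, the explicit formula (see~\cite{LO}) gives
\begin{equation}\label{eq-pnt}
  \sum_{N\mathfrak{p}\leq Y}\eta(\mathfrak{p})=\mathbf{1}_{\eta=1}\li(Y)
  +O\Bigl(Y^{1-\delta}\bigl([K:\Qq]+\log(|d_K|N\mathfrak{f})\bigr)\Bigr)
\end{equation}
for $Y\geq 2$, where $d_K$ is the discriminant of~$K$.

Let $\mcF(Y,d)$ be the set of pairs $(P,\xi)$, where $Y<P\leq 2Y$ is prime
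and $\xi$ is a character modulo~$P$ of order exactly~$d$. For a
function~$F$ on a finite abelian group, let $\|F\|$ be the sum of the
absolute values of its Fourier coefficients. This norm is
submultiplicative, so that $\|\exp(F)\|\leq\exp\|F\|$.

\begin{proposition}\label{pr-model}
  Let $2\leq d,Z\leq Y^{\delta/10}$. There is a random vector
  $X=(X_r)_{r\leq Z}$ with coordinates in~$\mmu_d$ such that, for every
  function~$F$ on $\prod_{r\leq Z}\mmu_d$, we have
  $$
  \sum_{(P,\xi)\in\mcF(Y,d)}F\bigl((\xi(r))_{r\leq Z}\bigr)
  =(\li(2Y)-\li(Y))\,\expect(F(X))+O(Y^{1-\delta/2}\|F\|).
  $$
  The variables $X_r$ with $r\nmid d$ are uniformly distributed, mutually
  independent, and independent of $(X_r)_{r\mid d}$.
\end{proposition}

\begin{proof}
  Let $K=\Qq(\mmu_d)$. The characters of $\prod_r\mmu_d$ are the monomials
  $\prod x_r^{n_r}$ with $0\leq n_r<d$. Those for which $a=\prod r^{n_r}$
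  is a $d$-th power in~$K$ form a group, and we take $X$ uniformly
  distributed on its annihilator. For these monomials, $n_r=0$ whenever
  $r\nmid d$, since $r$ is then unramified in~$K$. This gives the last
  assertion.

  It remains to treat one monomial. The power residue symbols
  $\xi=(\cdot/\mathfrak{p})_d$ identify $\mcF(Y,d)$ with the set of prime
  ideals of~$K$ of degree one with $Y<N\mathfrak{p}\leq 2Y$. There are
  $O(d\sqrt{Y})$ prime ideals of higher degree in this range. The map
  $\mathfrak{p}\mapsto(a/\mathfrak{p})_d$ is a Hecke character, which is
  trivial exactly when $a$ is a $d$-th power in~$K$. Its conductor divides
  the discriminant of $K(a^{1/d})/K$, hence divides $(da)^d$. Since
  $\log a\ll dZ$, the error term in~(\ref{eq-pnt}) is
  $\ll Y^{1-\delta}d^3Z\ll Y^{1-\delta/2}$.
\end{proof}

\subsection{Regular moduli}

We fix a constant $\alpha>0$, small enough in terms of~$\delta$ and at
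most $10^{-5}$. The parameter~$T$ is always assumed to be large enough,
and we put
\begin{gather*}
  \beta=\delta/20,\qquad g=\lceil 20/\delta\rceil,\qquad
  M=\exp(T^{\alpha}),\qquad H=\exp((\log T)^4),\\
  Z=T^{5/\delta},\qquad y_i=T^{0.12\cdot 2^i}\quad (0\leq i\leq 4).
\end{gather*}

\begin{definition}
  An integer $q$ is \emph{$T$-regular} if it has the following properties.
  \begin{enumerate}
  \item[(R1)] We have $\log q_T\leq T^2$ and
    $\log q_{T^{\beta}}\leq T^{2\beta}$. Moreover
    $\sum_{r\mid q,\,r>y}1/r\leq y^{-1/2}$ for all $y\geq T^{1/10}$.
  \item[(R2)] We have $h(q_T)\leq T^{\alpha}$.
  \item[(R3)] We have $\omega(q_T)\leq 1.2\log T$, and
    $\prod_{r\mid q_T}(m,r-1)\leq T^{0.85(1+\nu(m))}$ for all
    $m\leq T^{3\alpha}$.
  \item[(R4)] We have $\Omega(\varphi(q_T))\leq T^{\alpha/2}$, and
    $\ell^2\nmid\varphi(q_T)$ for all primes $\ell>T$.
  \item[(R5)] If $P\mid q_T$ and $\ell\mid P-1$ are primes with
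    $\ell>\exp(T^{\alpha/2})$, then the positive rationals of height
    $\leq H$ which are $\ell$-th powers modulo~$P$ generate a group of
    rank~$<g$.
  \item[(R6)] If $\rho\not=1$ is a primitive character of order $\leq M^2$
    and conductor dividing~$q_T$, then
    $|\sum_{y_i<r\leq 2y_i}\rho(r)|\leq y_iT^{-5\alpha}$ for
    $0\leq i\leq 3$.
  \end{enumerate}
\end{definition}

Each of these properties passes to the divisors of~$q$. We record three
consequences. By~(R1), at most $2\sqrt{y}$ primes in $(y,2y]$ divide~$q$
if $y\geq T^{1/10}$. By~(R3), we have
\begin{equation}\label{eq-count}
  |\{\chi\mods{q_T}\,\mid\,\chi\text{ has order}\leq M^2\}|
  \leq\sum_{m\leq M^2}2m^{\omega(q_T)}\leq\exp(O(T^{\alpha}\log T)).
\end{equation}
Finally, let $\rho$ be a non-principal character modulo~$q$ with conductor
dividing~$q_T$. By~(R1), (\ref{eq-pnt}) and summation by parts, we have
$\sum_{r>Z}\rho(r)/r\ll Z^{-\delta}T^2+Z^{-1/2}$, and therefore
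\begin{equation}\label{eq-trunc}
  L(1,\rho)=E(\rho)(1+O(T^{-3})),\quad\text{ where }\quad
  E(\rho)=\prod_{r\leq Z}\Bigl(1-\frac{\rho(r)}{r}\Bigr)^{-1}.
\end{equation}
Products of this shape, and their inverses, are $O(\log T)$.

\begin{proposition}\label{pr-regular}
  There is a constant $c_1>0$ such that, for all $x\geq 1$, the number of
  $q\leq x$ which are not $T$-regular is $O(xT^{-c_1})$.
\end{proposition}

\begin{proof}
  Let $\Sigma(k)$ be the sum of $1/r$ over the primes $r\leq\exp(T)$ with
  $r\equiv1\mods{k}$. The Brun--Titchmarsh inequality gives
  $\Sigma(k)\leq C(\log T)/\varphi(k)$ for all~$k$, with $C$ absolute, and
  we have $\Sigma(k)\sim(\log T)/\varphi(k)$ for fixed~$k$. When treating
  one property, we may assume the previous ones.

  \textbf{(R1).} The average of $\log q_T$ over $q\leq x$ is $O(T)$, and
  that of $\sum_{r\mid q,\,r>y}1/r$ is $O(1/y)$. We apply Markov's
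  inequality, in the second case at the points $y=2^jT^{1/10}$ with the
  threshold $(2y)^{-1/2}$.

  \textbf{(R2).} Write $h(q_T)=h_1h_2h_3$, where $h_1$ is the squarefull
  part and $h_2$ is the product of the remaining prime factors
  $\leq(\log T)^6$. If (R2) fails, one of the three factors exceeds
  $T^{\alpha/3}$. For $h_1$, this happens for $O(xT^{-\alpha/6})$
  integers. For $h_2$, Rankin's trick gives the bound
  $$
  xT^{-\alpha/36}\prod_{p\leq(\log T)^6}(1+p^{-11/12})\ll xT^{-\alpha/40}.
  $$

  Suppose that $h_3>T^{\alpha/3}$. Each $\ell\mid h_3$ divides $r(\ell)-1$
  for some prime $r(\ell)\mid q_T$. Going from the largest to the
  smallest, we color the prime factors of~$h_3$ with two colors, so that
  $\ell$ and $r(\ell)$ never have the same color. One color class has
  product $>T^{\alpha/6}$. Let $a$ be a minimal divisor $>T^{\alpha/6}$ of
  this product. Then $j=\omega(a)\leq\log T$, and $r(\ell)\mid q/a$ for
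  all $\ell\mid a$. Grouping these primes~$\ell$ according to the value
  of~$r(\ell)$, which can be done in at most $j^j$ ways, we see that a
  given~$a$ arises for at most
  $$
  \frac{x}{a}\,\frac{j^j(C\log T)^j}{\varphi(a)}\leq
  \frac{x}{a^2}\bigl(2C(\log T)^2\bigr)^j\leq\frac{x}{a^{3/2}}
  $$
  integers~$q$, since $a>(\log T)^{6j}$. The sum over $a>T^{\alpha/6}$ is
  $O(xT^{-\alpha/12})$.

  \textbf{(R3).} For any non-negative function~$f$ on the primes, we have
  $$
  \frac1x\sum_{q\leq x}\exp\Bigl(\sum_{r\mid q_T}f(r)\Bigr)\leq
  \exp\Bigl(\sum_{r\leq\exp(T)}\frac{e^{f(r)}-1}{r}\Bigr).
  $$
  The choice $f=1/10$ gives the assertion on $\omega(q_T)$. Next take
  $f(r)=\tau v_p(r-1)\log p$. If $\tau>0$ is a small enough absolute
  constant, then uniformly in~$p$ the last sum is at most
  $$
  \tau\log p\sum_{j\geq1}p^{\tau j}\Sigma(p^j)\leq
  \tau\Bigl(\frac{p\log p}{(p-1)^2}+\frac1{100}\Bigr)\log T
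  $$
  (use the upper bound for $\Sigma(p^j)$ when $p^j$ exceeds a large
  constant, and the asymptotic formula otherwise). The quantity
  $p(p-1)^{-2}\log p$ is $<0.83$ for odd~$p$ and $<1.39$ for $p=2$. Hence,
  with $O(xT^{3\alpha-\tau/100})$ exceptions, the $p$-part of
  $\prod_{r\mid q_T}(r-1)$ is $\leq T^{0.85}$ for all odd
  $p\leq T^{3\alpha}$, and its $2$-part is $\leq T^{1.7}$. This gives (R3)
  if $4\mid m$. If $4\nmid m$, we bound the $2$-part of $\prod(m,r-1)$ by
  $2^{\omega(q_T)}\leq T^{0.85}$ instead.

  \textbf{(R4).} The average of $\Omega(\varphi(q_T))$ is
  $\ll\log T+\sum_{p^j\leq\exp(T)}\Sigma(p^j)\ll(\log T)^2$. By~(R2), a
  prime $\ell>T$ dividing $\varphi(q_T)$ does not divide~$q_T$. So the
  second assertion fails for at most
  $x\sum_{\ell>T}(\Sigma(\ell)^2+\Sigma(\ell^2))\ll xT^{-1}(\log T)^2$
  integers.

  \textbf{(R5).} Let $Y\geq\frac12\exp(T^{\alpha/2})$. We count the primes
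  $P\in(Y,2Y]$ for which the conclusion fails for some~$\ell$.

  Suppose first that $\ell\leq Y^{\delta/10}$. Some $a\not=1$ of height
  $\leq H$ is an $\ell$-th power modulo~$P$, and so $\xi(a)=1$ for the
  $\ell-1$ characters of order~$\ell$ modulo~$P$. The characteristic
  function of the condition $\xi(a)=1$ has norm~$1$, and it has
  expectation~$1/\ell$ since $H<\ell$. By Proposition~\ref{pr-model}, there
  are $O(Y/\ell^2)$ such primes for given $a$ and~$\ell$, and hence
  $O(YH^2\exp(-T^{\alpha/2}))$ in all.

  Suppose next that $\ell>Y^{\delta/10}$, and define $B$ by
  $B^g=2Y^{1-\delta/10}$. There are multiplicatively independent rationals
  $a_1$, \dots, $a_g$ of height $\leq H$ which generate a group of order
  $\leq B^g$ modulo~$P$. By the pigeonhole principle, $P$ divides the
  numerator of $\prod a_i^{n_i}-1$ for some non-zero vector $(n_i)$ with
  $|n_i|\leq B$. Each such numerator is non-zero and has $O(B\log H)$
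  prime factors. So there are
  $\ll H^{2g+1}B^{g+1}\ll H^{2g+1}Y^{1-\delta/20}$ such primes.

  Summing over $O(T)$ dyadic values of~$Y$, we find that the sum of $1/P$
  over all these primes $P\leq\exp(T)$ is $O(1/T)$.

  \textbf{(R6).} Let $y=y_i$, and let $P$ be the largest prime factor of
  the conductor of~$\rho$. If $\log P\leq T^{\beta}$, then (R1)
  and~(\ref{eq-pnt}) show that the sum is
  $\ll y^{1-\delta}T^{2\beta}\leq yT^{-\delta/50}$, which is enough.

  Otherwise $P\,\|\,q$ by~(R2). Write $q=Pq'$ and $\rho=\xi\rho'$, where
  $(P,\xi)\in\mcF(Y,d)$ with $2\leq d\leq M^2$ and
  $Y\geq\exp(T^{\beta})$. Fix $q'$, $\rho'$, $d$ and~$Y$. For
  $\eps\in\mmu_4$, consider the function
  $$
  F(X)=\exp\Bigl(\frac{T^{8\alpha}}{y}\Reel\Bigl(\eps\sum_{y<r\leq 2y}
  \rho'(r)X_r\Bigr)\Bigr).
  $$
  We have $\|F\|\leq\exp(T^{8\alpha})$, and
  $\expect(F(X))\leq\exp((T^{16\alpha}+T^{8\alpha}\omega(d))/y)\ll1$ by
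  Hoeffding's lemma. If the bound in~(R6) fails, then
  $F((\xi(r)))\geq\exp(T^{3\alpha}/2)$ for some~$\eps$. By
  Proposition~\ref{pr-model}, this happens for
  $O(Y\exp(-T^{3\alpha}/2))$ pairs $(P,\xi)$. We sum over~$\rho'$
  using~(\ref{eq-count}), then over~$d$, over $q'\leq x/Y$ and over $O(T)$
  dyadic values of~$Y$. The total is $O(x/T)$.
\end{proof}

\section{Counting $L$-values near algebraic sets}

\subsection{A general bound}

The next lemma combines two known results.

\begin{lemma}\label{lm-tube}
  Let $1\leq s\leq N$, and let $W\subset\Rr^N$ be a real algebraic set of
  dimension $\leq N-s$, defined by polynomials of degree $\leq D$. Let $S$
  be a finite sum of independent centered random vectors of norm $\leq b$,
  such that $\expect(\langle w,S\rangle^2)\geq\sigma^2|w|^2$ for all~$w$.
  Then, for $\eps>0$,
  $$
  \proba(\dist(S,W)\leq\eps)\leq
  22\Bigl(\frac{10ND\eps}{\sigma}\Bigr)^s+
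  C_1N^2\exp\Bigl(-\frac{C_2\eps}{N^2b}\Bigr),
  $$
  where $C_1$ and $C_2$ are positive absolute constants.
\end{lemma}

\begin{proof}
  By Zaitsev's theorem~\cite{zaitsev}, in the form~\cite[(1.1)]{BM}, we
  can couple $S$ with a centered gaussian vector~$G$ with the same
  covariance so that $\proba(|S-G|>\eps)$ is bounded by the second term.
  It remains to bound $\proba(\dist(G,W)\leq2\eps)$.

  Basu and Lerario~\cite[Th.\,1.1]{BL} prove that a uniform random point
  of any ball of radius~$R$ is within distance~$\lambda$ of~$W$ with
  probability at most
  $$
  4\Bigl(\frac{4ND\lambda}{R}\Bigr)^s
  \Bigl(1+\frac{(4D+1)\lambda}{R}\Bigr)^{N-s}.
  $$
  This probability is therefore $\leq 11(5ND\lambda/R)^s$, the last bound
  being trivial if $5ND\lambda>R$. Now $G$ has the law of $G'+\sigma G_0$,
  with $G_0$ a standard gaussian vector independent of~$G'$. In turn,
  $G_0$ is a uniform point of a ball of random radius~$R$, where $R^2$ is
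  a chi-squared variable with $N+2$ degrees of freedom. We condition on
  $G'$ and~$R$, and use
  $\expect(R^{-s})\leq1+\expect(R^{-N})=1+2^{-N/2}/\Gamma(N/2+1)\leq2$.
\end{proof}

\subsection{The case of Euler products}

Let $q'$ be $T$-regular, and let $2\leq d\leq M$. Let $I$ be a set of
$N\leq T^{4\alpha}$ pairs $(u,\chi)$, where $u\in\units{d}$ and $\chi$ is a
character modulo~$q'$ with conductor dividing~$q'_T$. We assume that $I$
is stable under $(u,\chi)\mapsto(-u,\bar{\chi})$, and that the orders of
the characters~$\chi$ all divide one integer $\leq M^2$. The space
$$
\mcH=\{z\in\Cc^I\,\mid\, z_{-u,\bar{\chi}}=\overline{z_{u,\chi}}
\text{ for all }(u,\chi)\in I\}
$$
is a real form of~$\Cc^I$, and the standard hermitian product makes it a
euclidean space of dimension~$N$.

\begin{proposition}\label{pr-near}
  Let $1\leq s\leq N$, and let $V\subset\Cc^I$ be an algebraic set of
  codimension $\geq s$, defined by polynomials of degree $\leq N$. For
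  $Y\geq\exp(T/2)$, the number of $(P,\xi)\in\mcF(Y,d)$ such that the
  vector $(E(\xi^u\chi))_{(u,\chi)\in I}$ is within distance $1/T$ of
  $V\cap\mcH$ is
  $$
  \ll T^{-0.88s}\,\frac{Y}{T}.
  $$
\end{proposition}

\begin{proof}
  The real algebraic set $W=V\cap\mcH$ has dimension $\leq N-s$ and is
  defined in degree $\leq N$. Put $\Lambda=T^{1/1000}$ and
  $\lambda=1/y_3=T^{-0.96}$. We call a quantity \emph{negligible} if it is
  $O(\exp(-\Lambda^{1/2}))$; it is then $\leq\frac12T^{-s}$. With $X$ as in
  Proposition~\ref{pr-model}, let $\Pi=\Pi(X)\in\mcH$ be the vector with
  coordinates
  $$
  \Pi_{u,\chi}=\prod_{r\leq Z}\Bigl(1-\frac{X_r^u\chi(r)}{r}\Bigr)^{-1}.
  $$
  We will show in the first two steps that
  \begin{equation}\label{eq-model}
    \proba(\dist(\Pi,W)\leq3\lambda)\ll T^{-0.88s}.
  \end{equation}

  \textbf{Step 1: linearization.} Put $y_5=Z$. For $0\leq i\leq5$, define
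  $\Pi_i$ like~$\Pi$, but keeping only the primes with $r\leq y_i$ or
  $r\mid d$. Thus $\Pi_5=\Pi$. For $0\leq i\leq4$, let
  $$
  S_i=\sum_{\substack{y_i<r\leq y_{i+1}\\ r\nmid d}}
  \frac1r\bigl(X_r^u\chi(r)\bigr)_{(u,\chi)\in I}\in\mcH.
  $$
  The terms are independent and centered, with norm $\leq\sqrt{N}/y_i$. By
  Hoeffding's inequality, applied to the real and imaginary parts of each
  coordinate, we have $|S_i|\leq\Lambda y_i^{-1/2}$ for all~$i$ outside of
  an event of negligible probability. In that case
  \begin{equation}\label{eq-lin}
    \Pi_{i+1}=\Pi_i\cdot\bigl(1+S_i+O(\Lambda^2/y_i)\bigr),
  \end{equation}
  where vectors are multiplied coordinate by coordinate.

  Let $0\leq i\leq3$. Since $y_{i+1}=y_i^2$, we deduce
  from~(\ref{eq-lin}) that $|\Pi-\Pi_{i+1}|\ll\Lambda(\log T)/y_i$, and
  then that $|\Pi-\Pi_i\cdot(1+S_i)|\ll\Lambda^2(\log T)/y_i$. Hence, up
  to the negligible event, the condition in~(\ref{eq-model}) implies the
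  four conditions
  \begin{equation}\label{eq-events}
    \dist(S_i,\Pi_i^{-1}\cdot W-1)\leq\Lambda^3/y_i\qquad(0\leq i\leq3).
  \end{equation}

  \textbf{Step 2: conditioning.} Let $y=y_i$ with $i\leq 3$. For
  $w\in\mcH$, keeping only the primes $r\leq2y$, we have
  $$
  \expect(\langle w,S_i\rangle^2)\geq\frac{1}{4y^2}
  \sum_u\sum_{\chi,\chi'}\overline{w_{u,\chi}}\,w_{u,\chi'}
  \sum_{\substack{y<r\leq2y\\r\nmid d}}\chi(r)\overline{\chi'(r)}.
  $$
  At most $3\sqrt{y}$ primes in $(y,2y]$ divide~$dq'$. So the inner sum is
  $\sim y/\log y$ if $\chi=\chi'$, and by~(R6) it is $O(yT^{-5\alpha})$
  otherwise. As $N\leq T^{4\alpha}$, it follows that
  $\expect(\langle w,S_i\rangle^2)\geq|w|^2/(\Lambda^2y)$.

  We condition on the variables $X_r$ with $r\leq y_i$ or $r\mid d$. They
  are independent of~$S_i$, and they determine $\Pi_i$ as well as the
  conditions~(\ref{eq-events}) of index~$<i$. The set
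  $\Pi_i^{-1}\cdot W-1$ is the image of~$W$ by an affine automorphism
  of~$\mcH$. By Lemma~\ref{lm-tube}, the conditional probability of the
  condition of index~$i$ is at most $22(10N^2\Lambda^4y_i^{-1/2})^s$ plus
  a negligible quantity, hence at most $(\Lambda^5y_i^{-1/2})^s$. Since
  $$
  \prod_{i=0}^3\Lambda^5y_i^{-1/2}=T^{0.02-0.9},
  $$
  we obtain~(\ref{eq-model}).

  \textbf{Step 3: return to characters.} In orthonormal coordinates
  on~$\mcH$, let $\kappa$ be the probability density proportional to
  $$
  \prod_{j=1}^N\Bigl(\frac{\sin(ax_j)}{ax_j}\Bigr)^{2J},\qquad
  a=\frac{2\sqrt{N}}{\lambda},\quad J=\lceil\Lambda\rceil.
  $$
  Its mass outside the ball of radius~$\lambda$ is $O(N\sqrt{J}4^{-J})$,
  which is negligible. Its Fourier transform is supported in
  $|w|\leq2Ja\sqrt{N}\leq T^{0.97}$. Let $\Phi$ be the convolution
  of~$\kappa$ with the characteristic function of
  $$
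  \{z\in\mcH\,\mid\,|z|\leq T,\ \dist(z,W)\leq2\lambda\}.
  $$
  Then $0\leq\Phi\leq1$, and $\Phi\geq1/2$ at the vectors to be counted.
  Moreover $\Phi(z)$ is negligible if $\dist(z,W)>3\lambda$, so that
  $\expect(\Phi(\Pi))\ll T^{-0.88s}$ by~(\ref{eq-model}).

  As a function of~$X$, each coordinate of~$\Pi$ satisfies
  $\|\Pi_{u,\chi}\|\leq\prod_{r\leq Z}(1-1/r)^{-1}\ll\log T$. Hence
  $\|\exp(i\langle w,\Pi\rangle)\|\leq\exp(T^{0.98})$ on the support
  of~$\widehat{\Phi}$. Since $\int|\widehat{\Phi}|\leq(2T)^{2N}$, Fourier
  inversion gives $\|\Phi(\Pi)\|\leq\exp(T^{0.99})$. By
  Proposition~\ref{pr-model}, the number of pairs is
  $$
  \ll T^{-0.88s}\frac{Y}{\log Y}+Y^{1-\delta/2}\exp(T^{0.99})
  \ll T^{-0.88s}\,\frac{Y}{T},
  $$
  as claimed.
\end{proof}

\section{Beginning of the proof}

Let $q$ be exceptional. For odd~$\chi$, the value $L(1,\chi)$ is an
algebraic multiple of $i\pi$. For even~$\chi$, it is a linear combination,
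with algebraic coefficients, of real logarithms of positive algebraic
numbers. By Baker's theorem, the even and odd parts of a relation
therefore vanish separately. The even part is trivial, because the values
$L(1,\chi)$ for even non-principal~$\chi$ modulo~$q$ are linearly
independent over~$\overline{\Qq}$ by~\cite{MM} (see~\cite[\S\,2]{CGR} for
both facts). So there is a non-trivial rational relation involving only
odd characters.

We may assume that $x$ is large, and we put
$$
T_0=(\log\log x)^{1/5}.
$$
Let $T$ be the smallest number of the form $2^jT_0$, with $j\geq0$, such
that the conductors of all characters occurring in the relation
divide~$q_T$. Suppose that $q$ is $T$-regular. We apply
Lemma~\ref{lm-split} with $n=q_T$, and obtain~(\ref{eq-rel}) with
$|\Psi|\leq h\leq T^{\alpha}$. If $T>T_0$, one of the conductors has a
prime factor $P>\exp(T/2)$. As $P\nmid h$, we can then choose $\theta$
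with conductor divisible by~$P$.

Accordingly, let $\mcE(T)$ be the set of $T$-regular integers $q\leq x$
such that~(\ref{eq-rel}) holds non-trivially with $n=q_T$ for
some~$\theta$. When $T>T_0$, we also require that the conductor
of~$\theta$ has a prime factor $P>\exp(T/2)$. By
Proposition~\ref{pr-regular}, we have
\begin{equation}\label{eq-decomp}
  |\{q\leq x\,\mid\,q\text{ is exceptional}\}|\leq
  |\mcE(T_0)|+\sum_{j\geq1}|\mcE(2^jT_0)|+O(xT_0^{-c_1}).
\end{equation}

To bound the sum over~$j$, we will vary the character~$\theta$. To bound
$|\mcE(T_0)|$, we will fix it and vary the Euler factors.

\section{Proof of Theorem~\ref{th-1} for large conductors}

In this section $T>T_0$, and $m$ denotes the order of~$\theta$.

\subsection{Characters of large order}

These can be excluded without any average over~$q$.

\begin{proposition}\label{pr-order}
  If $q$ is $T$-regular and~\emph{(\ref{eq-rel})} holds non-trivially with
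  $n=q_T$, then $m\leq M$.
\end{proposition}

\begin{proof}
  Suppose that $m>M$. Since $m\mid\varphi(q_T)$, it follows from~(R4) that
  $m$ has a prime factor $\ell>\exp(T^{\alpha/2})$, and that
  $\ell\,\|\,\varphi(q_T)$. Moreover $\ell\nmid q_T$ by~(R2). Thus
  $\theta=\xi\theta'$, where $\xi$ has order~$\ell$ modulo some prime
  divisor of~$q_T$, and where $\theta'$ and all $\psi\in\Psi$ have order
  coprime to~$\ell$. Taking $t_p=1$ for all $p\not=\ell$
  in~(\ref{eq-rel}), we get
  $$
  \sum_{\psi}c_{\psi}L(1,\xi^u\theta'\psi)=0\qquad(1\leq u<\ell).
  $$
  We normalize so that $\max|c_{\psi}|=c_{\psi_0}=1$, and we put
  $$
  F(u)=\sum_{\psi}c_{\psi}
  \frac{E(\xi^u\theta'\psi)}{E(\xi^u\theta'\psi_0)}
  =\sum_{\psi}c_{\psi}\sum_{k\geq1}\frac{a_{\psi}(k)\xi(k)^u}{k}.
  $$
  By~(\ref{eq-trunc}), we have $F(u)\ll T^{-2}$ for $1\leq u<\ell$, and
  trivially $F(0)\ll T$.

  The functions $a_{\psi}$ are multiplicative and supported on integers
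  with no prime factor $>Z$. They satisfy $|a_{\psi}(r^j)|\leq2$, and
  $$
  a_{\psi}(r)=\theta'(r)(\psi(r)-\psi_0(r))\qquad(r\leq Z,\ r\nmid q).
  $$
  Also $a_{\psi_0}(k)=0$ for $k>1$. By Rankin's trick, we have
  $$
  \sum_{k>H}\frac{|a_{\psi}(k)|}{k}\ll H^{-1/\log Z}(\log T)^{O(1)}\ll T^{-3}.
  $$

  Let $\mcR$ be the set of primes which occur in the factorization of some
  positive rational~$a$ of height $\leq H$ with $\xi(a)=1$. All of them
  occur in any maximal multiplicatively independent family of such
  rationals, so $|\mcR|\ll\log H$ by~(R5). Let $\mcN$ be the set of
  integers~$k$ with $\xi(k)=1$ whose prime factors lie in~$\mcR$, and put
  $A_{\psi}=\sum_{k\in\mcN}a_{\psi}(k)/k$. Note that $A_{\psi_0}=1$.

  Let $b$ be either~$1$ or a prime $\leq T$ outside~$\mcR$. If $k\leq H$
  and $\xi(k)=\xi(b)$, then $k/b$ involves only primes of~$\mcR$, and so
  $k\in b\mcN$. Therefore
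  $$
  \sum_{\psi}c_{\psi}A_{\psi}\frac{a_{\psi}(b)}{b}=
  \frac1{\ell}\sum_{u=0}^{\ell-1}F(u)\xi(b)^{-u}+O(T^{-2})\ll T^{-2}.
  $$
  Combining the case of a prime $b\nmid q$ with the case $b=1$, we obtain
  $$
  \sum_{\psi}c_{\psi}A_{\psi}\psi(b)\ll T^{-1}.
  $$

  By~(\ref{eq-pnt}), each invertible class modulo~$h$ contains
  $\gg T^{1/2-2\alpha}$ primes in $(T^{1/2},2T^{1/2}]$. Only $O(T^{1/4})$
  of them divide~$q$ or lie in~$\mcR$. So the last estimate holds for
  every $b\in\units{h}$. Orthogonality then gives
  $1=c_{\psi_0}A_{\psi_0}\ll T^{-1}$, which is absurd.
\end{proof}

\subsection{Characters of small order}

Let $q\in\mcE(T)$, so that $m\leq M$. The prime~$P$ lies in one of $O(T)$
intervals $(Y,2Y]$ with $Y\geq\exp(T/2)$. We write $q=Pq'$ and
$\theta=\xi\theta'$. Here $q'\leq x/Y$ is $T$-regular,
$(P,\xi)\in\mcF(Y,d)$ for some $d\geq2$, and $\theta'$ is a character
modulo the squarefree integer $q'_T/h$, which is coprime to~$h$. The
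integer $m$ is the least common multiple of~$d$ and of the order
of~$\theta'$.

Fix $Y$ and~$q'$, and then the data $(h,\Psi,d,\theta')$. Let
$U=-U\subset\units{m}$ satisfy $|U|\leq T^{3\alpha}$. The map
$$
(u,\psi)\mapsto(u\mods{d},\ {\theta'}^u\psi)
$$
is injective, and it identifies $U\times\Psi$ with a set~$I$ of the kind
considered in Proposition~\ref{pr-near}. By~(\ref{eq-rel}), the vector
$(L(1,\theta^u\psi))$ belongs to $V_U\cap\mcH$. By~(\ref{eq-trunc}), it is
within distance $1/T$ of $(E(\xi^u{\theta'}^u\psi))$. The set $V_U$ does
not depend on $(P,\xi)$. Hence, if $\codim V_U\geq s\geq 1$, the number of
possible primes~$P$ is $O(T^{-0.88s}Y/T)$.

We now sum over the data, distinguishing two cases.

\textbf{Case 1.} If $m\leq T^{3\alpha}$, we take $U=\units{m}$ and
$s=1+\nu(m)$, by Proposition~\ref{pr-codim}\,(2). There are
$O(T^{7\alpha})$ choices of $(h,\Psi,m,d)$. For each of them, there are at
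most $T^{0.85s}$ choices of~$\theta'$ by~(R3). This case contributes
$\ll T^{7\alpha-0.03}Y/T$ primes.

\textbf{Case 2.} If $T^{3\alpha}<m\leq M$, then
$\varphi(m)\geq T^{2\alpha}+2$, and we choose~$U$ with
$T^{2\alpha}\leq|U|\leq T^{2\alpha}+2$. By
Proposition~\ref{pr-codim}\,(1), we can take $s\geq T^{2\alpha}/2$.
By~(\ref{eq-count}), there are $\exp(O(T^{\alpha}\log T))$ choices for the
data. This case contributes $\ll Y/T^2$ primes.

Summing over $q'\leq x/Y$ and over the $O(T)$ values of~$Y$, we conclude
that
\begin{equation}\label{eq-large}
  |\mcE(T)|\ll xT^{-1/50}\qquad(T>T_0).
\end{equation}

\section{Proof of Theorem~\ref{th-1} for small conductors}\label{sec-small}

We now take $T=T_0$, and we put $R=\exp(\sqrt{\log x})$. Since the modulus
will vary, we write $L_q(1,\rho)$ for the value formed with~$\rho$ viewed
modulo~$q$.

By~(R1), there are at most $\exp(2T^2)$ possibilities for the pair
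$(n,\theta)$, where $n=q_T$. We fix one of them. By Lemma~\ref{lm-bij}, we
can choose $k=|\Psi|$ elements $t_j\in\Zh$ such that the matrix
$(\overline{\psi^{t_j}(t_j)})_{j,\psi}$ is invertible. Let $I$ be the set
of all characters $\theta^{t_j}\psi$ modulo~$n$, with $\psi\in\Psi$, and
let $N=|I|\leq k^2\leq T$. The polynomial
$$
\Delta(z)=\det\Bigl(\overline{\psi^{t_j}(t_j)}\,
z_{\theta^{t_j}\psi^{t_j}}\Bigr)_{j,\psi}
$$
on~$\Cc^I$ has degree~$k$, and it is non-zero at $(1,\ldots,1)$.
By~(\ref{eq-rel}), it vanishes at $(L_q(1,\rho))_{\rho\in I}$.

For $a\in\units{n}$, let $v(a)=(\rho(a))_{\rho\in I}$. Any hyperplane
of~$\Cc^I$ misses $v(a)$ for at least $\varphi(n)/N$ classes~$a$. Indeed,
the function $|\sum w_{\rho}\rho(a)|^2$ has average $|w|^2$ and is at most
$N|w|^2$. We distinguish two cases once more.

\textbf{Case 1.} Suppose that the vectors $v(r)$, for the primes $r>R$
dividing~$q$, do not span~$\Cc^I$. They then lie in a hyperplane spanned
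by some of the~$v(a)$, and there are at most $n^N\leq\exp(T^3)$ such
hyperplanes. For a given hyperplane, it follows from~(\ref{eq-pnt}) that
the sum of $1/r$ over the primes $R<r\leq x$ with $v(r)$ outside of it is
at least
$$
\frac{\log\log x}{3N}\geq\frac{T^4}{3}.
$$
None of these primes divides~$q$. By the standard upper-bound sieve, this
case accounts for $O(x\exp(T^3-T^4/3))$ integers.

\textbf{Case 2.} Otherwise, after discarding the $O(x/R)$ integers
divisible by the square of a prime $>R$, we can write
$q=q'r_1\cdots r_N$, where the primes $r_i>R$ do not divide~$q'$ and the
vectors $v(r_i)$ form a basis. Note that $n\mid q'$. Fix~$q'$ and the
classes $a_i$ of the~$r_i$ modulo~$n$, and define
$$
Q(x_1,\ldots,x_N)=\Delta\Bigl(\Bigl(L_{q'}(1,\rho)
\prod_{i=1}^N(1-\rho(a_i)x_i)\Bigr)_{\rho\in I}\Bigr).
$$
The map inside~$\Delta$ has invertible jacobian matrix at the origin,
because the $v(a_i)$ form a basis and $L_{q'}(1,\rho)\not=0$. Hence $Q$ is
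a non-zero polynomial, of degree $\leq k$ in each variable. On the other
hand, $Q(1/r_1,\ldots,1/r_N)=0$.

We localize each~$r_i$ in an interval $[R_i,2R_i)$, where $R_i\geq R/2$ is
a power of~$2$. There are at most $(2\log x)^N$ boxes of this type. By the
Schwartz--Zippel lemma, at most $2NkR^{-1}\prod R_i$ integer points of a
box satisfy the last equation. Summing over $q'\leq x/\prod R_i$, over the
classes~$a_i$ and over the boxes, we see that this case accounts for
$$
\ll \frac{x}{R}\,T^2(2n\log x)^N\ll\frac{x}{\sqrt{R}}
$$
integers.

Adding the two cases and summing over $(n,\theta)$, we obtain
$|\mcE(T_0)|\ll x/T_0$. Together with~(\ref{eq-decomp})
and~(\ref{eq-large}), this proves Theorem~\ref{th-1} with
$c=\frac15\min(c_1,\frac1{50})$.

\end{document}
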